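\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Period $3$ and all braid types in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E30, 37E15, 20F36, 57K20}
\keywords{Surface homeomorphisms; periodic orbits; braid types; forcing}

\begin{abstract}
Suppose that an orientation preserving homeomorphism $f$ of the disc
has a periodic orbit of pseudo-Anosov type. Then each braid type occurs
in every sufficiently high iterate of $f$. In particular, every braid
type is forced by one of period $3$. Moreover, a sequence of strongly
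irreducible pseudo-Anosov braid types with $n$ strands eventually forces
every braid type if and only if its hyperbolic volumes tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}

For continuous maps of the interval, period $3$ stands at the top of the
order in which periods force one another \cite{Sar64,LY75}. For an
orientation preserving homeomorphism of the disc $D^2$, the right datum
attached to a periodic orbit is its braid type, that is, the isotopy
class of the map relative to the orbit, up to conjugacy. A braid type
$\beta$ \emph{forces} a braid type $\gamma$ if every homeomorphism which
exhibits $\beta$ also exhibits $\gamma$. This partial order takes the
place of Sharkovskii's order in dimension two \cite{Boy94,Los97}.

Is period $3$ still at the top? After an example of Gambaudo, van Strien
and Tresser \cite{GST90}, Kolev \cite{Kol94} proved that an orbit of
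period $3$ which is not of rotation type, and is therefore
pseudo-Anosov, forces every \emph{period}; see also \cite{Gua94}. Much
less is known about the \emph{braid types} which are forced. Handel
\cite{Han97} described the order among pseudo-Anosov braids with three
strands: they are cyclic words in $\sigma_1$ and $\sigma_2^{-1}$, and one
goes down by deleting letters. Kin \cite{Kin08} showed that a
pseudo-Anosov orbit of period $3$ forces all the braid types of Smale's
horseshoe, together with another explicit family. The trace formula of
Jiang and Zheng \cite{JZ08} lists the braids with a given number of
strands which are forced by a given braid. But, as Liu points out in
\cite[\S4]{Liu23}, it has remained unknown whether every pseudo-Anosov
braid type is forced by some braid type of period $3$.

We show that it is, and that every pseudo-Anosov orbit has a much
stronger property. If $\gamma$ has $m$ strands, let $\ell(\gamma)$ be
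$m$ plus the least length of a word in the generators $\sigma_i^{\pm1}$
which represents $\gamma$.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. If an
orientation preserving homeomorphism $f$ of $D^2$ has a periodic orbit,
or more generally an invariant set, of $n$ points and of pseudo-Anosov
type, then $f^k$ exhibits every braid type $\gamma$ such that
$k\ge Cn^2\ell(\gamma)$.
\end{thm}

\begin{cor}\label{cor}
\textup{(a)} Every braid type is forced by a braid type of period $3$,
namely by $(\sigma_1\sigma_2^{-1})^k$ for all large $k$ prime to $3$.

\textup{(b)} An orientation preserving $C^{1+\epsilon}$ diffeomorphism
of $D^2$ has positive topological entropy if and only if every braid
type is exhibited by one of its iterates.
\end{cor}

Thus each pseudo-Anosov braid type has a power which forces any other
given one. Iteration cannot be avoided, and the linear dependence on
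$\ell(\gamma)$ is optimal, because the entropy of
$(\sigma_1\sigma_2^{-1})^j$ is proportional to $j$.

Which braids force a given $\gamma$ without being iterated? We give two
geometric answers. The first does not depend on the number of strands,
and it implies Theorem~\ref{main}. Let $\delta(\beta)$ be the least
distance by which $\beta$ moves a vertex of the arc graph.

\begin{thm}\label{arc}
A pseudo-Anosov braid type $\beta$ forces every braid type $\gamma$ such
that $\delta(\beta)\ge100\,\ell(\gamma)$.
\end{thm}

The second has a converse. Let $\vol(\beta)$ be the hyperbolic volume of
the mapping torus of $\beta$. One says that $\beta$ is \emph{strongly
irreducible} if no essential simple closed curve can be isotoped off its
image. This holds for every pseudo-Anosov braid which has three strands
or is pure, since in these cases a curve disjoint from its image is
isotopic to it.

\begin{thm}\label{volume}
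There are constants $C_n$ and $C_{n,m}$ such that the following holds
for every pseudo-Anosov braid type $\beta$ with $n$ strands.

\textup{(a)} If $\beta$ is strongly irreducible, it forces every braid
type $\gamma$ such that $\vol(\beta)\ge C_n\,\ell(\gamma)$.

\textup{(b)} If $\beta$ forces a pseudo-Anosov braid type $\gamma$ with
$m$ strands, then $\vol(\gamma)\le C_{n,m}\vol(\beta)$.

Consequently, a sequence of strongly irreducible pseudo-Anosov braid
types with $n$ strands eventually forces each braid type if and only if
its volumes tend to infinity.
\end{thm}

Two other lines of work should be mentioned. Ghrist \cite{Ghr97} found
flows whose closed orbits realize all links, and Kin \cite{Kin00} showed
that the third power of the horseshoe induces all links. These results
concern isotopy classes in $S^3$, which do not determine the braid type.
Aougab, Futer and Taylor \cite{AFT25} proved that a strongly irreducible
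pseudo-Anosov map of large dilatation, in particular one of large
volume, has many fixed points. Theorem~\ref{volume} shows that in the
disc, when the volume is large, their braiding can be prescribed.

The proofs use decompositions of the disc into rectangles arranged along
a tree, in the spirit of \cite{BH95,FM93}. Each time one rectangle is
folded across another, it can give a half twist of either sign to the
last few of $m$ chosen points, and these half twists generate the braid
group. The work consists in finding many successive folds along a chain
of rectangles which closes up after one iterate. Section 2 contains the
preliminaries. Theorems~\ref{main} and~\ref{arc} are proved in section 3
and Theorem~\ref{volume} in section 4.

\section{Background and definitions}

\subsection{Braid types}
All homeomorphisms preserve orientation. Collapse the boundary of $D^2$
to a point $\infty$, so as to obtain a sphere
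$S=\mathbb{C}\cup\{\infty\}$. For $m\ge2$, let $G_m$ be the group of
isotopy classes of homeomorphisms of $S$ which fix $\infty$ and preserve
$\{1,\dots,m\}$. It is the braid group modulo its centre, and it is
generated by the counterclockwise half twists
$\sigma_1,\dots,\sigma_{m-1}$. An element of $G_m$ is determined by the
isotopy class of the image of the oriented segment $[1,m]$.

A \emph{braid type} with $m$ strands is a conjugacy class in $G_m$. An
invariant set of $m$ interior points of a homeomorphism $f$ defines a
braid type, which $f$ is said to \emph{exhibit}. The set is a single
periodic orbit exactly when the associated permutation is an $m$-cycle.

\subsection{Pseudo-Anosov homeomorphisms}
From now on $\beta$ is a pseudo-Anosov braid type with $n\ge3$ strands.
It is represented by a homeomorphism $\phi$ of $S$ which is
pseudo-Anosov relative to $P\cup\{\infty\}$, where $P$ has $n$ points.
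We refer to \cite{FLP79} for the general theory. The invariant
foliations define a singular flat metric in which $\phi$ multiplies
horizontal lengths by $\lambda>1$ and vertical lengths by $\lambda^{-1}$.
Let $V$ consist of $P$ and of the singularities other than $\infty$.

\subsubsection{}\label{leaves}
No horizontal or vertical segment has both ends in $V\cup\{\infty\}$,
and every infinite half-leaf is dense.

\subsubsection{}\label{euler}
All one-prong points belong to $P\cup\{\infty\}$. By the
Euler--Poincar\'e formula, $V$ has at most $2n$ points and $\infty$ has
at most $n$ prongs. By the same formula, a disc bounded by one
horizontal and one vertical segment which avoid $V\cup\{\infty\}$, with
two interior right angles, contains a one-prong point.

\subsubsection{}\label{persist}
If $X$ is a finite $\phi$-invariant set disjoint from $V\cup\{\infty\}$,
then $\beta$ forces the braid type of $X$. This is the theorem of Asimov
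and Franks on unremovable collections of periodic orbits \cite{AF83},
extended to homeomorphisms by Hall \cite{Hal91}; see also \cite{Boy94}.

\subsection{Arcs, curves and pants decompositions}
The vertices of the \emph{arc graph} are the isotopy classes of
essential arcs with ends, possibly equal, in $P\cup\{\infty\}$. Two arcs
with disjoint interiors are adjacent. We write $d$ for the distance, so
that $\delta(\beta)=\min_\alpha d(\alpha,\phi(\alpha))$.

\subsubsection{}\label{surgery}
If the interiors of two arcs meet in $i$ points, their distance is at
most $i+1$. This follows from the usual surgery of arcs \cite{Hat91}.

\subsubsection{}\label{GT}
There is an absolute constant $c>0$ such that
$\delta(\beta^k)\ge ck/n^2$ for all $k\ge1$. Indeed, Gadre and Tsai
\cite{GT11} proved that the stable translation length of $\phi$ in the
curve graph is at least an absolute constant times $n^{-2}$. (For $n=3$
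one uses the Farey graph, where a uniform bound is classical.) Send each
arc to an essential boundary curve of a regular neighbourhood of the arc
and its ends. Disjoint arcs go to curves with uniformly bounded
intersection number, hence at uniformly bounded distance. So the same
kind of bound holds for the stable translation length in the arc graph,
and $\delta(\beta^k)$ is at least $k$ times this length.

\subsubsection{}\label{pants}
The \emph{pants graph} of $S-(P\cup\{\infty\})$ has pants decompositions
as vertices and elementary moves as edges. It is connected, and $G_n$
has finitely many orbits of vertices and edges. The distance between two
decompositions is bounded in terms of $n$ and their intersection number.
Let $\tau(\beta)$ be the least distance by which $\phi$ moves a vertex.

\begin{thm}[Brock \cite{Bro03a,Bro03b}]\label{brock}
The ratio $\vol(\beta)/\tau(\beta)$ lies between two positive constants
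which depend only on $n$.
\end{thm}

\subsection{Stars and rectangles}
A \emph{star} $B$ is the union of one compact initial segment, of
positive length, of each horizontal half-leaf issuing from $\infty$. The
free ends of these segments are the \emph{tips} of $B$. The set $S-B$ is
an open disc.

\subsubsection{}\label{tree}
Cut the vertical leaves at all points of $B$ other than the tips. The
pieces which contain a tip or a point of $V$ are called \emph{walls}.
There are finitely many of them, they have finite length, and each
contains at most one point of $V$ (\ref{leaves}). As in the construction
of Markov partitions \cite[Expos\'e 9]{FLP79}, the complement of $B$ and
of the walls is a finite disjoint union of open Euclidean rectangles.
These are the \emph{rectangles of $B$}, and each of their vertical sides
runs along one wall. A vertical leaf of such a rectangle will be called
a \emph{fibre} of $B$. Every fibre separates the disc $S-B$.

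Collapsing each fibre and each wall to a point, we therefore obtain a
finite tree $T(B)$, whose edges are the rectangles and whose vertices
are the walls. We regard the points of $V$ as vertices. A wall which
contains no point of $P$ has valence at least $3$, since it contains
either a point with at least three prongs, or a tip and no point of $V$.
Hence all vertices of valence $1$ or $2$ belong to $P$. Looking at the
end of a longest path, we see that some two points of $P$ are joined in
$T(B)$ by at most two edges.

\subsubsection{}\label{cross}
Let $R$ and $R'$ be open rectangles. A \emph{crossing} of $R'$ by $R$ is
a rectangle $K\subset R\cap R'$ which has the full height of $R$ and the
full width of $R'$. If $K'$ is a crossing of $R''$ by $R'$, then
$K\cap K'$ is a crossing of $R''$ by $R$.

If $B\supset B'$ are stars, the inclusion $S-B\subset S-B'$ induces a
map $T(B)\to T(B')$ which is the identity on $V$. An edge $R$ of $T(B)$
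is mapped to a path which never turns back inside an edge. Its complete
passages through an edge $R'$ are the crossings of $R'$ by $R$, and only
the first and last passages can be incomplete. As $T(B')$ is a tree,
\emph{two consecutive crossings of $R'$ are made in opposite senses}.

A fibre $v$ of $B'$ is \emph{generic} if it is not the image of a vertex
of $T(B)$. Then $v-B$ is a finite union of fibres of $B$, one for each
preimage of $v$ in $T(B)$.

\subsubsection{}\label{lift}
Finitely many fibres of $B$ cut $S-B$ into discs arranged along a tree.
So any two points $x,y\in P$ are joined by an arc in $S-B$ which meets
once those of the given fibres which lie on the segment $[x,y]$ of
$T(B)$, and misses the others.

\section{Proof of main theorem}

A \emph{closed chain} consists of stars $B_0\supset\dots\supset B_N$ and
of a rectangle $R_i$ of each $B_i$, such that $R_i$ crosses $R_{i+1}$
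for $0\le i<N$, and $R_0=\phi(R_N)$. Step $i$ is \emph{triple} if $R_i$
crosses $R_{i+1}$ at least three times.

\begin{lem}\label{chain}
If there is a closed chain with at least $6\ell(\gamma)$ triple steps,
then $\beta$ forces $\gamma$.
\end{lem}

\begin{proof}
Let $\gamma$ have $m$ strands and put $\ell=\ell(\gamma)$. For
$1\le j\le m$, let $\Delta_j\in G_m$ be the counterclockwise half twist
of the last $j$ points; thus $\Delta_1=1$. We have
\[
\sigma_{m-j+1}^{\pm1}=\Delta_j\Delta_2^{\pm1}\Delta_j^{-1}
\qquad(2\le j\le m).
\]
Substitute this in a shortest word for $\gamma$, and append the factors
$\Delta_j\Delta_j^{-1}$ for $j=1,\dots,m-1$. We get a word for $\gamma$
with $F$ factors $\Delta_j^{\pm1}$, where
$F\le3(\ell-m)+2(m-1)$. Hence $2F+2\le6\ell$.

\emph{Choice of crossings.}
Select $2F+2$ triple steps. Call the first $2F$ of them alternately
\emph{twisting} and \emph{adjusting} steps, and the last two
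\emph{centring} steps. Assign the factors of the word, from right to
left, to the successive twisting steps. We shall orient the horizontal
leaves of each $R_i$, identifying $R_N$ with $R_0$ by $\phi$. With the
orientation of $S$, this gives a meaning to left, right, above and below
in $R_i$.

At a twisting step $i$, with factor $\Delta_j^{\varepsilon}$, choose two
consecutive crossings. Orient $R_{i+1}$ so that between them $R_i$
leaves it and comes back on the right. For either orientation of $R_i$,
the first crossing $K$ is made from left to right and the second one
$K'$ from right to left. Reversing $R_i$ exchanges $K$ and $K'$. We
orient $R_i$ so that $K$ is below $K'$ in $R_{i+1}$ if $\varepsilon=1$,
and above it if $\varepsilon=-1$. Put $K_i(p)=K$ for $1\le p\le m-j$ and
$K_i(p)=K'$ for $m-j<p\le m$. Let $\rho_i$ be the permutation which
reverses the last $j$ of the numbers $1,\dots,m$.

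At every other step, $K_i(p)$ is a single crossing independent of $p$,
and $\rho_i$ is the identity. At the first centring step we take a
crossing which lies between two others in $R_i$, and at the second a
crossing which lies between two others in $R_{i+1}$. At the steps which
were not selected we take any crossing. Carry the orientations already
chosen through all these crossings. In the cyclic order there is exactly
one adjusting step between two successive twisting steps, so every $R_i$
receives exactly one orientation. Finally, at an adjusting step there
are crossings in both senses (\ref{cross}), and we take one on which the
two orientations agree.

\emph{The invariant set.}
Extend the data to all $i\in\mathbb{Z}$ by
\[
R_{i+N}=\phi^{-1}(R_i),\qquad K_{i+N}(p)=\phi^{-1}(K_i(p)),\qquad
\rho_{i+N}=\rho_i .
\]
A \emph{strand} is a sequence $\mathbf p=(p_i)_{i\in\mathbb{Z}}$ with
$p_{i+1}=\rho_i(p_i)$. There are $m$ strands. For $k\ge i$, the sets
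$K_i(p_i)\cap\dots\cap K_k(p_k)$ are nested strips of full height in
$R_i$, whose widths tend to $0$. Once in every period, at the first
centring step, the strip shrinks on both sides. So these strips
intersect in one vertical leaf of $R_i$. Using the second centring step,
we see likewise that $\bigcap_{k<i}K_k(p_k)$ is one horizontal leaf of
$R_i$. Therefore $\bigcap_{k\in\mathbb{Z}}K_k(p_k)$ is a single point
$x(\mathbf p)$. Let $X$ be the set of these points. It lies in every
$R_i$, so it avoids $V\cup\{\infty\}$. It is invariant, since $\phi$
sends $x(\mathbf p)$ to the point of the strand $(p_{i+N})_i$.

We claim that if $p_i<q_i$, then $x(\mathbf p)$ is strictly to the left
of $x(\mathbf q)$ in $R_i$. Because of the appended factors
$\Delta_j\Delta_j^{-1}$, there is a first $k\ge i$ with
$K_k(p_k)\ne K_k(q_k)$. In $R_k$ the two points are in the same order as
$p_k$ and $q_k$, since $K$ precedes $K'$. At each of the steps
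$i,\dots,k-1$ the two strands use the same crossing. This crossing
reverses the order of the points exactly when the permutation reverses
the order of their numbers. The claim follows, and in particular $X$ has
$m$ points.

\emph{Its braid type.}
Let $\alpha_i$ be the oriented polygonal arc in $R_i$ which joins the
points of $X$ from left to right. Let $h_i$ be a homeomorphism of $S$
which fixes $\infty$, sends the oriented segment $[1,m]$ to $\alpha_i$,
and sends $\{1,\dots,m\}$ to $X$. Let $g_i\in G_m$ be the class of
$h_{i+1}^{-1}h_i$. If step $i$ is not twisting, then
$\alpha_i=\alpha_{i+1}$ and $g_i=1$.

Consider a twisting step with factor $\Delta_j^\varepsilon$. Take a
fibre $v$ in $R_{i+1}$ to the right of $X$. The part of $S-B_{i+1}$ on
the right of $v$ is a disc which contains no point of
$X\cup\{\infty\}$, and $\alpha_i$ makes at most one excursion into it.
Push this excursion onto $v$. The resulting arc lies in $R_{i+1}$. It
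goes from left to right through the first $m-j$ points, continues in $K$
past the remaining ones, moves along $v$ to $K'$, and comes back through
the last $j$ points from right to left. (If $j=m$, only the last part is
present.) It passes below these $j$ points if $\varepsilon=1$ and above
them if $\varepsilon=-1$. Hence $g_i=\Delta_j^\varepsilon$.

Since $\alpha_0=\phi(\alpha_N)$, we may take $h_0=\phi h_N$. The class
of $h_N^{-1}\phi h_N$ is then $g_{N-1}\cdots g_0$, which is our word. So
$X$ has braid type $\gamma$, and we conclude by (\ref{persist}).
\end{proof}

The next lemma will serve to close chains.

\begin{lem}\label{poles}
Let $B\supset B'$ be stars. If a rectangle $R$ of $B$ crosses a
rectangle $R'$ of $B'$ at least three times, then the image of $R$ in
$T(B')$ contains a point of $P$ on each side of the edge $R'$.
\end{lem}

\begin{proof}
Let $v$ be a fibre in $R'$. Three consecutive crossings give two
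segments of a horizontal leaf of $R$ with ends on $v$, one on each side
of $v$ in $S-B'$. Let $h$ be either of them. Together with a segment of
$v$, it bounds a disc in $S-B'$, which contains a one-prong point
$x\in P$ by (\ref{euler}). The vertical half-leaf from $x$ leaves this
disc through $h$, before it meets $B'$. So $R$ meets the wall of $x$.
\end{proof}

For $r>0$, let $B(r)$ be the star whose segments all have length $r$,
and let $T_r$ be its tree. When $B(r)$ is collapsed to $\infty$, its
fibres become disjoint loops based at $\infty$. They are essential,
since there are vertices of valence $1$, hence points of $P$, on both
sides of each. They form a set $A_r$ of diameter at most $1$ in the arc
graph, and $\phi(A_r)=A_{\lambda r}$. A fibre of $B(r)$ is still a fibre
when $r$ varies slightly, so $A_s\cap A_r\ne\emptyset$ for $s$ close
to~$r$.

\begin{lem}\label{twelve}
Let $s>r$, and suppose that every element of $A_s$ is at distance at
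least $12$ from every element of $A_r$.

\textup{(a)} Each rectangle of $B(r)$ is crossed at least three times by
some rectangle of $B(s)$.

\textup{(b)} If $t>s$ and a rectangle $R$ of $B(t)$ crosses some
rectangle of $B(s)$ at least three times, then $R$ crosses every
rectangle of $B(r)$ at least three times.
\end{lem}

\begin{proof}
Let $v$ be a generic fibre in a rectangle of $B(r)$, and let $x\ne y$ be
points of $P$. Apply (\ref{lift}) to the fibres of $B(s)$ contained in
$v$. We get an arc $\alpha$ from $x$ to $y$ which is within distance $2$
of an element of $A_s$, by (\ref{surgery}). It is therefore at distance
at least $10$ from the loop defined by $v$, and it meets $v$ at least
nine times. So $v$ has at least nine preimages on the segment $[x,y]$
of~$T_s$.

By (\ref{tree}) we can choose $x$ and $y$ so that $[x,y]$ has at most
two edges. One of them contains five preimages of $v$, and at least
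three of these belong to complete passages. This proves (a). In case
(b), the image of $R$ in $T_s$ contains some segment $[x,y]$ by
Lemma~\ref{poles}. So its image in $T_r$ passes at least nine times
through~$v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arc}]
Put $N=6\ell(\gamma)+1$. Fix $\alpha\in A_1$ and let $u(r)$ be the
distance from $\alpha$ to $A_r$. Then $u(1)=0$ and
$u(\lambda)\ge\delta(\beta)-1\ge13N$. Moreover $|u(s)-u(r)|\le1$ for $s$
close to $r$, so $u$ cannot skip an integer value on an interval. Hence
there are numbers
\[
\lambda=r_0>r_1>\dots>r_N=1
\]
with $u(r_i)-u(r_{i+1})\ge13$, and Lemma~\ref{twelve} applies to each
pair $r_i,r_{i+1}$.

By part (a), some rectangle $R_0$ of $B(\lambda)$ crosses a rectangle of
$B(r_1)$ at least three times. Put $R_N=\phi^{-1}(R_0)$; it is a
rectangle of $B(1)$. Using (a) again, choose successively rectangles
$R_{N-1},\dots,R_2$ of $B(r_{N-1}),\dots,B(r_2)$ so that $R_i$ crosses
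$R_{i+1}$ at least three times. By (b), $R_0$ crosses $R_2$ at least
three times. So $R_0,R_2,\dots,R_N$ is a closed chain with
$6\ell(\gamma)$ triple steps, and Lemma~\ref{chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and of Corollary~\ref{cor}]
If $f$ exhibits $\beta$, then $f^k$ exhibits $\beta^k$. By (\ref{GT})
and Theorem~\ref{arc}, Theorem~\ref{main} holds with $C=100/c$. The same
argument gives part (a) of the corollary, because
$\sigma_1\sigma_2^{-1}$ is pseudo-Anosov and its permutation is a
$3$-cycle.

A $C^{1+\epsilon}$ diffeomorphism $f$ with positive entropy has a finite
invariant set relative to which it has a pseudo-Anosov component
\cite{Kat80,FH88}. Take an iterate which fixes each point of this set
and preserves the component. Keep the marked points of the component,
and one marked point in each complementary disc which does not contain
$\infty$. They form a set of pseudo-Anosov type for this iterate, to
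which Theorem~\ref{main} applies. Conversely, a map which exhibits a
pseudo-Anosov type has positive entropy \cite{FLP79}.
\end{proof}

\section{Proof of the theorem on volume}

Call a star \emph{admissible} if each of its walls contains a point of
$V$. Its tree then has vertex set $V$ and $e=|V|-1<2n$ edges. The map
between the trees of two nested admissible stars sends edges to edge
paths.

There is an admissible star $B_*$ with $B_*\subset\phi(B_*)$. Indeed,
let $Z$ be the union of the vertical segments of length $1$ issuing from
the points of $V$, and stop each horizontal half-leaf from $\infty$ at
its first point in $Z$. This star is admissible, and the inclusion
follows from $\phi(Z)\subset Z$.

We now describe an elementary move, of the kind used in Rauzy induction
and in the folding automata of \cite{SKL02}. Let $B''$ be admissible,
and let $t$ be a tip on the wall of $y\in V$ such that the part $J$ of
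the wall beyond $t$, as seen from $y$, contains no tip. Then $J$ is a
whole vertical side of a rectangle $R_a$, which lies behind $t$. Prolong
the star from $t$ across the rectangle $R_b$ which lies in front of $t$.
This cuts $R_b$ into a part $R_b^+$ with side $J$ and a part $R_b^-$.
The new star $B'$ is admissible. Its rectangles are
$R_a\cup J\cup R_b^+$, to which we give the label $a$, then $R_b^-$, to
which we give the label $b$, and the other rectangles of $B''$, which
keep their labels. Thus:
\begin{itemize}
\item each rectangle of $B'$ crosses once the rectangle of $B''$ with
the same label, and the only other crossing is one of $b$ by $a$;
\item if $a=[x,y]$ and $b=[y,z]$ in $T(B'')$, then $a=[x,z]$ and
$b=[y,z]$ in $T(B')$, and the other edges are the same.
\end{itemize}
We say that one goes from $B'$ down to $B''$ by a \emph{move} with
\emph{arrow} $a\to b$.

\begin{lem}\label{moves}
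One can go from $\phi(B_*)$ down to $B_*$ by finitely many moves.
\end{lem}

\begin{proof}
Put $B=\phi(B_*)$, and let $B''\subsetneq B$ be admissible. Each wall of
$B$ is contained in the corresponding wall of $B''$. Some tip of $B''$
is not a tip of $B$. The wall is cut there by $B$, so the tips of $B''$
beyond it are not tips of $B$ either. Hence we can prolong $B''$, as
above, at a tip which is not a tip of $B$. The result is contained in
$B$, because the tips of $B$ lie on walls of $B''$. Start from $B_*$ and
repeat. The process ends, since $B$ meets the walls of $B_*$ in finitely
many points.
\end{proof}

Fix such a sequence of moves, read downwards, and carry $e$ labels along
it. If arrows $c_0\to c_1,\dots,c_{k-1}\to c_k$ occur in this order
between two of its stars, then the rectangle $c_0$ of the first crosses
the rectangle $c_k$ of the second. Every crossing comes from exactly one
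such subsequence of moves, possibly empty.

Cut the sequence into successive \emph{blocks}, ending a block as soon
as its arrows contain a directed cycle. We get $H$ blocks, followed by a
remainder without any directed cycle.

\begin{lem}\label{blocks}
We have $\vol(\beta)\le C'_n(H+1)$, where $C'_n$ depends only on~$n$.
\end{lem}

\begin{proof}
For an admissible star $B$, choose a fibre $v_c$ in each rectangle $c$.
If $U$ is a set of labels, the fibres $v_c$ with $c\in U$ cut $S-B$ into
open discs. Take in each disc a curve parallel to its boundary, and call
this system $\Gamma(B,U)$. Given a total order on the labels, let $U$
run through its upper sets. At each stage one disc is cut in two, and at
the end each disc contains one point of $V$. So the essential curves of
these systems form, up to isotopy, a pants decomposition of
$S-(P\cup\{\infty\})$. Let $\mathcal{P}(B)$ be the set of decompositions
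obtained from all total orders.

Consider a move from $B'$ down to $B''$ with arrow $a\to b$. We use the
same fibres for both stars, except that $v_b$ is replaced for $B'$ by
$v_b\cap R_b^-$. The union of $B'$ and of the fibres $v_c$ of $B''$ is a
connected graph of size bounded in terms of $n$, with at most one point
of $P$ in each face. There are finitely many such pictures up to
homeomorphism. Hence the diameter of
$\mathcal{P}(B')\cup\mathcal{P}(B'')$ in the pants graph is bounded in
terms of~$n$.

Next, $\Gamma(B',U)$ is isotopic to $\Gamma(B'',U)$ if $b\notin U$, or
if $a,b\in U$. In the first case the new segment of the star only makes
a slit in one disc. In the second case it makes a slit, and the strip of
the new rectangle $a$ between $v_a$ and $v_b\cap R_b^+$, which contains
no point of $V$, is transferred from one disc to its neighbour.

If a run of consecutive moves has no directed cycle, order the labels so
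that $a>b$ for each of its arrows $a\to b$. By the preceding paragraph,
the corresponding pants decomposition does not change along the run. Our
sequence consists of $H+1$ such runs separated by $H$ single moves, and
$\mathcal{P}(\phi(B_*))=\phi(\mathcal{P}(B_*))$. So $\tau(\beta)$ is at
most $H+1$ times a constant depending on $n$. We conclude by
Theorem~\ref{brock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}(a)]
Let $\nu$ be the number of simple directed cycles which can be formed
with $e$ labels. Put $M=12e\nu\,\ell(\gamma)$ and $D=4e+1$. By
Lemma~\ref{blocks}, if $C_n$ is large enough then $H\ge MD^{e^2}$.

\emph{Choice of a run.}
Divide a run of $MD^{e^2}$ blocks into $D$ parts with equal numbers of
blocks. If some part does not contain all the arrows of the run, replace
the run by this part and repeat. There are fewer than $e^2$ possible
arrows. So we arrive at a run, from a star $B^+$ down to a star $B^-$,
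which is divided into $D$ parts of at least $M$ blocks, all with the
same set $E$ of arrows. We call part number $3e+1$ the \emph{middle}
part. Note that
\[
\phi(B^-)\supset\phi(B_*)\supset B^+\supset B^-\supset B_* .
\]

Some simple directed cycle occurs in at least $12e\,\ell(\gamma)$ blocks
of the middle part. Let $a\to b$ be one of its arrows. Over $e$ of these
blocks the label $a$ crosses itself at least twice: once by using no
arrow, and once by going round the cycle with one arrow in each block.
Over $2e$ of them it crosses itself at least four times. So the middle
part contains a chain of rectangles labelled $a$ with $6\ell(\gamma)$
triple steps.

Let $U$ be the set of labels from which $a$ can be reached along arrows
of $E$, and $L$ the set of labels which can be reached from $a$. Both
contain $a$ and $b$. Using one arrow in each part, we see that each
rectangle of $B^+$ with label in $U$ crosses the first rectangle of this
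chain, and that the last rectangle of the chain crosses each rectangle
of $B^-$ with label in $L$. By Lemma~\ref{chain}, it remains to prove:
\begin{itemize}
\item[$(*)$] for some rectangle $R$ of $B^-$ with label in $L$, the
rectangle $\phi(R)$ crosses a rectangle of $B^+$ with label in $U$.
\end{itemize}

\emph{Closing the chain.}
Take a move of the middle part with arrow $a\to b$, from $B'$ down to
$B''$, and name the vertices $x,y,z$ as in the description of a move.
Removing the open edges $a$ and $b$ leaves three subtrees $Q_x,Q_y,Q_z$,
the same for $T(B')$ and $T(B'')$. The middle one is $Q_y$ in $T(B'')$
and $Q_z$ in $T(B')$. So each of the three is, in at least one of the
two trees, cut off from the other two by a single edge.

Let $B$ denote either $B'$ or $B''$, and let $W(B)\subset T(B)$ be the
union of the edges with label in $L$. The rectangle $a$ of $B^+$ crosses
no other edge of $T(B)$. It crosses each of these edges at least four
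times: use the first $2e$ parts to go round the cycle, and the next $e$
parts to reach the given label. Hence $W(B)$ is connected, and by
Lemma~\ref{poles} it contains points of $P$ on both sides of each of its
edges. The subtrees $W(B')$ and $W(B'')$ have the same vertices, since
$a,b\in L$. Among these vertices we can therefore find three points of
$P$,
\[
p_x\in Q_x,\qquad p_y\in Q_y,\qquad p_z\in Q_z .
\]

Suppose that $(*)$ fails. Then for no edge $R$ of $W(B)$ does $\phi(R)$
cross the rectangle $a$ or the rectangle $b$ of $B$. Indeed, such a
crossing would factor through the stars
$\phi(B)\supset\phi(B^-)\supset B^+\supset B$, and its middle factor
would be a crossing as in $(*)$. So the image of $\phi(W(B))$ in $T(B)$
is a connected set which avoids the open edges $a$ and $b$. It follows
that $\phi(p_x),\phi(p_y),\phi(p_z)$ all lie in the same subtree $Q$
among $Q_x,Q_y,Q_z$.

Choose $B\in\{B',B''\}$ so that a single edge, $a$ or $b$, cuts off $Q$
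in $T(B)$. Take in this rectangle a fibre $v$ which is generic with
respect to $\phi(B)$. Let $p,p'$ be the two among $p_x,p_y,p_z$ which
are not in $Q$. The segment $[p,p']$ lies in $W(B)$ and does not contain
$v$. The set $\phi^{-1}(v)-B$ is a finite union of fibres of $B$, none
of which belongs to $W(B)$. By (\ref{lift}) there is an arc $\alpha$
from $p$ to $p'$ in $S-B$ which misses both $v$ and $\phi^{-1}(v)$. Then
$\alpha$ and $\phi(\alpha)$ lie in $S-B$ on opposite sides of $v$. The
boundary of a thin neighbourhood of $\alpha$ is thus an essential curve
disjoint from its image. This contradicts strong irreducibility and
proves $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}(b)]
Call \emph{round twist} a homeomorphism of the form
$z\mapsto z_0+(z-z_0)\exp(i\theta(|z-z_0|))$ which preserves
$\{1,\dots,n\}$, where $\theta$ is continuous with compact support. The
classes $\sigma_j^{\pm1}$, and all powers of Dehn twists about Euclidean
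circles, are represented by round twists.

Choose representatives $\Pi_1,\dots,\Pi_s$, made of Euclidean circles,
for the $G_n$-orbits of pants decompositions. The twists about the
circles of $\Pi_j$ generate an abelian subgroup of finite index in its
stabilizer. By (\ref{pants}), the classes $g$ such that $g(\Pi_j)$ is
equal or adjacent to $\Pi_k$ form finitely many double cosets of the
stabilizers. So each of them is a product of a bounded number of round
twists. Following a path of length $\tau(\beta)$ in the pants graph, and
using Theorem~\ref{brock}, we represent $\beta$ by a product
$g=g_k\cdots g_1$ of round twists, where $(k+1)/\vol(\beta)$ is bounded
in terms of~$n$.

The map $g$ is supported in a disc and exhibits $\beta$, so it has an
invariant set $Y$ of type $\gamma$. Let $\Pi$ be a pants decomposition
of $\mathbb{C}-Y$ made of circles. Take a set $Y_0$ of $m$ points close
to $Y$, and put $Y_j=g_j(Y_{j-1})$. We can arrange that the points of
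$Y_{j-1}$ are at distinct distances from the centre of $g_j$, for every
$j$. Circles about this centre then give a pants decomposition of both
$\mathbb{C}-Y_{j-1}$ and $\mathbb{C}-Y_j$, which $g_j$ preserves. Two
decompositions made of circles have intersection number at most $2m^2$,
so their distance is at most a constant $c_m$. By induction on $j$, the
distance from $\Pi$ to $g(\Pi)$ in the pants graph of $\mathbb{C}-Y_k$
is at most $(k+1)c_m$. If $Y_0$ is close enough to $Y$, we can move
$Y_k$ to $Y$ without meeting $\Pi\cup g(\Pi)$. So
$\tau(\gamma)\le(k+1)c_m$, and (b) follows from Theorem~\ref{brock}.

The last assertion of the theorem follows from (a), and from (b) applied
to the types $(\sigma_1\sigma_2^{-1})^j$, whose volumes are proportional
to~$j$.
\end{proof}

\begin{rmk}
If $\beta$ is the type of a pseudo-Anosov orbit of period $n$, then
$\beta^n$ is pure and has volume $n\vol(\beta)$. Theorem~\ref{volume}
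therefore gives an alternative for every homeomorphism $f$ of the disc
and every $n$: either the pseudo-Anosov orbits of period $n$ of $f$ have
bounded volume, or the single map $f^n$ exhibits all braid types. For
$f$ itself one should expect some hypothesis such as strong
irreducibility to be needed, since pseudo-Anosov maps of large volume
can have few fixed points \cite[\S9]{AFT25}. We have not determined the
exact criterion for braids which are not strongly irreducible, nor the
best dependence of the constants on~$n$.
\end{rmk}

\end{document}
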